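# Symplectic loops on Calabi–Yau manifolds and the fundamental group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atallah proved that a loop of symplectomorphisms with contractible orbits has zero flux if the manifold is symplectically aspherical, spherically monotone or weakly Lefschetz. This can fail when $c_1$ vanishes on $\pi_2$. We show that in this case it can fail only if the manifold is rationally inessential and its fundamental group has no twisted Novikov cohomology in degrees one and two in the direction of the flux. In particular, the flux group vanishes for large classes of fundamental groups. The proof uses $S^1$-equivariant Floer–Novikov theory with local coefficients.

## 1. Introduction

Let $(M^{2n},\omega)$ be a closed connected symplectic manifold, let $\pi=\pi_1(M)$, and let $f\colon M\to B\pi$ classify the universal cover $\tilde M$. Let $\Gamma\subset H^1(M;\mathbb R)$ be the flux group. The homomorphism $e\colon\Gamma\to\pi$ sends the flux of a symplectic loop to the class of its orbits. It is injective exactly when every symplectic loop with contractible orbits is homotopic to a Hamiltonian loop.

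### Previous results

The strongest injectivity theorem that I know of is the following. It builds on work of McDuff [M1], Ono, Lupton–Oprea [LuO] and Lalonde–McDuff–Polterovich [LMP]. Related vanishing theorems are in [KKM].

**Theorem (Atallah [A]).** *The map $e$ is injective if*

(★) *$M$ is symplectically aspherical, or spherically monotone, or has the weak Lefschetz property.*

Call $M$ *Calabi–Yau* if $c_1|_{\pi_2(M)}=0$. Among manifolds with $c_1=\lambda[\omega]$ on $\pi_2(M)$, Atallah's theorem settles every $\lambda\neq0$. For $\lambda=0$ its conclusion is false in general, by the six-dimensional examples of McDuff [M2] and Kotschick [K]. This paper treats that remaining case.

### New results

Regard $0\ne a\in H^1(M;\mathbb R)$ as a homomorphism $\pi\to\mathbb R$ with image $A$. For a field $k$, let $k(A)$ be the fraction field of $k[A]$. Let $L_a$ be the rank one representation of $\pi$ over $k(A)$ given by the tautological character $z\colon A\to k(A)^*$. By default $k=\mathbb C$. The dimensions of $H^*(M;L_a)$ are the Novikov Betti numbers of $a$.

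**Theorem A.** *Let $M$ be Calabi–Yau and $0\neq a\in\Gamma$. For every finite-dimensional complex representation $\rho$ of $\pi$, the map*
$$f^*\colon H^*(\pi;\rho\otimes L_a)\to H^*(M;\rho\otimes L_a)$$
*is zero. In particular, $H^1(\pi;\rho\otimes L_a)=H^2(\pi;\rho\otimes L_a)=0$.*

Let $\mathcal A\subset H^*(M;\mathbb R)$ be the subalgebra generated by the Chern classes and the image of $f^*$. Consider two conditions.

* **(N)** For every $a\neq0$ there is a $\rho$ with $H^1(\pi;\rho\otimes L_a)\neq0$ or $H^2(\pi;\rho\otimes L_a)\neq0$. This depends only on $\pi$.
* **(R)** For every $a\ne0$ there are $t_i\in\mathcal A$ with $\sum_i[\omega]^it_i=0$ and $a\sum_i i[\omega]^{i-1}t_i\neq0$.

**Theorem B.** *The map $e$ is injective in each of the following cases.*

1. *$M$ is Calabi–Yau and $\pi$ satisfies (N). In this case $\Gamma=0$.*
2. *$M$ is Calabi–Yau and rationally essential, that is, $f_*[M]\neq0$ in $H_{2n}(\pi;\mathbb Q)$.*
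3. *$M$ is a Calabi–Yau four-manifold with $\chi(M)\le0$, or a four-manifold with torsion $c_1$.*
4. *$M$ satisfies (R). This condition is strictly weaker than (★).*

Case 4 contains Atallah's theorem, but it is only an elementary extension of known arguments. The substance of the paper is Theorem A and cases 1–3. Case 2 is an analogue, for symplectic loops, of the Browder–Hsiang theorem on circle actions [BH].

**Corollary C.** *Let $M$ be Calabi–Yau. Suppose that some finite-index subgroup of $\pi$*

* *has deficiency at least $2$, or is a product of two such groups; or*
* *is the fundamental group of a finite aspherical $2$-complex with nonzero Euler characteristic; or*
* *is residually finite with positive first $L^2$-Betti number.*

*Then $\Gamma=0$ and $\mathrm{Symp}_0(M,\omega)$ is torsion-free.*

Every finitely presented group is the fundamental group of a closed symplectic six-manifold with $c_1=0$, by Fine–Panov [FP]. If the group is free of rank at least two, such a manifold violates all three conditions in (★), because $H^2(\pi;\mathbb R)=0$. Corollary C applies to it.

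For the following class of groups our criterion is sharp.

**Corollary D.** *Let $Y$ be a closed orientable irreducible three-manifold with $b_1(Y)=1$. Then $e$ is injective for every closed Calabi–Yau manifold with fundamental group $\pi_1(Y)$ if and only if $Y$ does not fiber over the circle.*

I do not know whether Theorem A holds without the Calabi–Yau hypothesis.

### Sources of the method

The comparison of nearby fluxes follows ideas of Lê and Ono [LO1, O, LO2]. The action of loops on Floer complexes is due to Seidel [S1], as is the connection on equivariant Floer cohomology [S2]. We use the angle-decorated cylinders of Ganatra [G] and Pomerleano–Seidel [PS]. Theorem 2.1 below is in the spirit of the localization theorems of [ACF, Z].

## 2. The Floer-theoretic input

A *mixed complex* is a graded vector space $C$, nonzero in finitely many degrees, with an operator
$$D=d+d_1+d_2+\cdots,\qquad \deg d=1,\quad \deg d_j=1-2j,\quad D^2=0.$$
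A morphism is a map $\phi_0+\phi_1+\cdots$ commuting with $D$, where $\deg\phi_j=-2j$. Put $H(C)=H(C,d)$ and $\hat H(C)=H(C,D)$. A $D$-cocycle $x=x_p+x_{p-2}+\cdots$ is said to *lift* the class $[x_p]\in H^p(C)$.

The usual finite spectral sequence from $H(C)$ to $\hat H(C)$ gives the following facts.

* **(S1)** A morphism inducing an isomorphism on $H$ induces one on $\hat H$, and it identifies the classes that have lifts.
* **(S2)** If $H(C)$ is finite-dimensional, then $\dim\hat H(C)\le\dim H(C)$. If equality holds, every homogeneous class has a lift, and lifts of linearly independent homogeneous classes are independent in $\hat H(C)$.
* **(S3)** If $H^q(C)=0$ for $q<p$, every class of degree $p$ has a lift.

We also use a direct observation.

* **(S4)** Let $x$ lift a class of degree $p$, and suppose $x=Dy$ with $y=y_q+y_{q-2}+\cdots$ and $q-p$ odd. If $q<p$, then $[x_p]=0$. If $q>p$, then $dy_q=0$. If moreover $y_q=dw$, we can lower $q$ by replacing $y$ with $y-Dw$.

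For a $k$-vector space $V$, let $V((T))$ be the space of series $\sum v_iT^{\lambda_i}$ with real exponents $\lambda_i\to+\infty$. This is an exact functor of $V$, and $K=k((T))$ is a field.

Call a bounded complex $V$ of $k\pi$-modules *finite* if its cohomology is finite-dimensional over $k$. For such $V$ put $b(V)=\dim_kH^*(M;V)$. For $V\otimes L_a$ the ground field is $k(A)$.

**Theorem 2.1.** *Let $M$ be Calabi–Yau, $0\ne a\in\Gamma$, and $k\supset\mathbb C$ a field.*

*(a) If $e(a)\neq1$, then $b(V\otimes L_a)=0$ for every finite $V$.*

*(b) If $e(a)=1$, there is an additive functor $V\mapsto C(V)$ from bounded complexes of $k\pi$-modules to mixed complexes over $K$, commuting with shifts and cones. Writing $\hat b(V)=\dim_K\hat H(C(V))$, it satisfies:*

1. *$H(C(V))\cong H^*(M;V)((T))$ as graded spaces, naturally in $V$;*
2. *$\hat b(V)\geq b(V\otimes L_a)$ for every finite $V$;*
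3. *$\hat b(k)=b(L_a)$ for the trivial module $k$.*

This is proved in Sections 4 and 5. We first deduce the main theorems.

## 3. Proofs of Theorems A and B

Suppose $0\neq a\in\ker e$. Call a finite-dimensional representation $V$ *tight* if $\hat b(V)=b(V\otimes L_a)$. The trivial representation is tight, and direct sums of tight representations are tight.

A class $\gamma\in\mathrm{Ext}^j_{k\pi}(U,W)$ is represented by a diagram $U\leftarrow U'\to W[j]$, where $U'$ is bounded and the left arrow is a quasi-isomorphism. By (S1), this diagram induces a map $\hat\gamma\colon\hat H(C(U))\to\hat H(C(W))$. The map it induces on $H$ is cup product with $f^*\gamma$.

**Lemma 3.1.** *If $U$ and $W$ are tight, then the rank of $\hat\gamma$ is at most the rank $R$ of*
$$f^*\gamma\cup\ \colon H^*(M;U\otimes L_a)\to H^{*+j}(M;W\otimes L_a).$$

*Proof.* Let $V$ be the cone of $U'\to W[j]$. The long exact sequences give
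$$\hat b(V)=\hat b(U)+\hat b(W)-2\operatorname{rank}\hat\gamma,$$
$$b(V\otimes L_a)=b(U\otimes L_a)+b(W\otimes L_a)-2R.$$
Now apply Theorem 2.1(b)(2) to $V$. ∎

### Proof of Theorem A

If $e(a)\neq1$, the target of $f^*$ vanishes by Theorem 2.1(a). So assume $e(a)=1$, and suppose that $\beta\in H^j(\pi;\rho\otimes L_a)$ satisfies $f^*\beta\ne0$.

Call a tuple of characters $A\to k^*$ *generic* if their values on a basis of $A$ are algebraically independent over $\mathbb C$. A generic character $\xi$ defines a field embedding $\mathbb C(A)\to k$. This sends $\beta$ to a class $\beta(\xi)\in H^j(\pi;\rho\otimes\xi)$ with $f^*\beta(\xi)\neq0$.

The character $z\xi$ is again generic. Hence $b(V\otimes L_a)=b(V)$ for $V=\xi$ and for $V=\rho\otimes\xi$. Since
$$b(V\otimes L_a)\le\hat b(V)\le b(V),$$
these representations are tight, and equality holds for them in (S2).

For a generic tuple $(\xi_1,\dots,\xi_m,\zeta)$ consider
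$$\Theta_m\colon\bigoplus_{i=1}^mH^*(M;\xi_i)\to H^{*+j}(M;\rho\otimes\zeta),\qquad (x_i)\mapsto\sum_i f^*\beta(\zeta/\xi_i)\cup x_i .$$
Every generic tuple is obtained from a universal one by a field extension, so the rank $R_m$ of $\Theta_m$ depends only on $m$. The sequence $R_m$ is nondecreasing and bounded by $b(\rho\otimes L_a)$. Fix $m$ with $R_{m+1}=R_m$, and fix a generic tuple over some field $k$. Put
$$U=k\oplus\xi_1\oplus\dots\oplus\xi_m,\qquad W=\rho\otimes\zeta,$$
$$\gamma=\big(\beta(\zeta),\beta(\zeta/\xi_1),\dots,\beta(\zeta/\xi_m)\big)\in\mathrm{Ext}^j_{k\pi}(U,W).$$
After tensoring with $L_a$, cup product with $f^*\gamma$ becomes $\Theta_{m+1}$ for the generic tuple $(z,z\xi_1,\dots,z\xi_m,z\zeta)$. Lemma 3.1 therefore gives
$$\operatorname{rank}\hat\gamma\le R_{m+1}=R_m. \tag{1}$$

Choose $R_m$ homogeneous classes in $\bigoplus_i H^*(M;\xi_i)$ with independent images under $\Theta_m$. They have lifts by (S2). Since $H^0(M;\xi_i)=0$, their images have degree greater than $j$.

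The unit $1\in H^0(M;k)$ has a lift by (S3). Its image $f^*\beta(\zeta)$ is nonzero and has degree exactly $j$.

We have found $R_m+1$ homogeneous classes in $H(C(U))$ that have lifts and have independent images in $H(C(W))$. By (S1) they also have lifts in $C(U')$. By (S2) for $W$, the images of these lifts are independent in $\hat H(C(W))$. This contradicts (1).

Finally, $f^*$ is injective in degrees at most two for all coefficients, which gives the last assertion. ∎

### Proof of Theorem B

**Case 1** is immediate from Theorem A. In the other cases suppose that $0\neq a\in\ker e$. In cases 2 and 3 take $k=\mathbb C$, and let $x$ be a lift of $1\in H^0(M;\mathbb C)$.

**Case 2.** Choose $\gamma\in H^{2n}(\pi;\mathbb C)$ with $f^*\gamma\neq0$. Cup product with $f^*\gamma$ vanishes on $H^*(M;L_a)$, because $H^0(M;L_a)=0$. Lemma 3.1 with $U=W=\mathbb C$ gives $\hat\gamma=0$.

However, $\hat\gamma$ sends a lift of $1$ to a lift of $f^*\gamma$. There is no cohomology above degree $2n$, so this lift is not $D$-exact by (S4). This is a contradiction.

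**Case 3.** If $c_1$ is torsion, then $\chi(M)\in\{0,12,24\}$ by Bauer and Li [B, Li]. The same holds for all finite covers. These exist in every degree since $b_1(M)>0$, so $\chi(M)=0$. Thus we may assume that $M$ is Calabi–Yau with $\chi(M)\le0$.

By Theorem A and Poincaré duality, $H^*(M;L_a)$ is concentrated in degree two. Its dimension is therefore $\chi(M)$. Hence $\chi(M)=0$ and $H^*(M;L_a)=0$. Since $b_2(M)\geq1$, we also get $b_1(M)\ge2$.

Theorem 2.1(b)(3) now gives $x=Dy$. By (S4) we may take $y=y_3+y_1+\cdots$ with $dy_3=0$. Map $\mathbb C$ into the module $V$ of all functions $\pi\to\mathbb C$, for which $H^*(M;V)=H^*(\tilde M;\mathbb C)$. If $[y_3]$ mapped to zero, then (S4) and $H^1(\tilde M;\mathbb C)=0$ would give $1=0$ in $H^0(\tilde M;\mathbb C)$. So $H^3(M;\mathbb C)\to H^3(\tilde M;\mathbb C)$ is nonzero.

Dually, $H_3(\tilde M;\mathbb C)\to H_3(M;\mathbb C)$ is nonzero. This map factors through $H_3(M;S)$, where
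$$S=\mathbb C[H_1(M)/\text{torsion}]=\mathbb C[t_1^{\pm1},\dots,t_{b_1}^{\pm1}].$$
By Poincaré duality, $H^1(M;S)\neq0$.

For $0\ne q\in S$, the $q$-torsion of $H^1(M;S)$ is a quotient of $H^0(M;S/q)$. The latter vanishes, because $t_1-1$ and $t_2-1$ are coprime in the factorial ring $S$. So $H^1(M;S)$ is torsion-free, and $H^1(M;\operatorname{Frac}S)\neq0$. Cohomology dimensions cannot decrease under specialization, so $H^1(M;L_a)\neq0$. This is a contradiction.

**Case 4.** Let $\psi_t$ be a loop with flux $a$, and put $\Psi(t,x)=\psi_t(x)$. Define the Wang derivation $\partial$ of $H^*(M;\mathbb R)$ by $\Psi^*y=1\times y+[dt]\times\partial y$, as in [LuO]. Then $\partial[\omega]=a$.

Let $\mathrm{pr}\colon S^1\times M\to M$ be the projection. The differential $d\psi_t$ identifies $\mathrm{pr}^*TM$ with $\Psi^*TM$, so $\partial$ kills the Chern classes. The orbits are contractible, so $f\circ\Psi\simeq f\circ\mathrm{pr}$, and $\partial$ kills the image of $f^*$. Applying $\partial$ to the relation in (R) gives $a\sum i[\omega]^{i-1}t_i=0$, a contradiction.

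To see that (★) implies (R), use the relation $[\omega]-\lambda c_1\in f^*H^2(\pi;\mathbb R)$ in the aspherical and monotone cases. In the Lefschetz case use $[\omega]^ny=0$, where $y\in H^1(M;\mathbb R)$ satisfies $a[\omega]^{n-1}y\ne0$.

The product of the Kodaira–Thurston manifold $(KT,\omega_{KT})$ with a K3 surface violates (★). It satisfies (R) by the relation $([\omega]-[\omega_{KT}])^3=0$. ∎

## 4. Equivariant Floer–Novikov complexes

From now on $M$ is Calabi–Yau. Fix a closed form $\alpha$ representing $a$ and a primitive $h\colon\tilde M\to\mathbb R$ of its pullback, so that $h(gx)=h(x)+a(g)$. Write $S^1=\mathbb R/\mathbb Z$.

### 4.1. Data and weights

A *datum of slope $\tau$* is a family $\mathcal D=(\theta_t,J_t)_{t\in S^1}$, where $\theta_t=\tau\alpha+dF_t$ and $J_t$ is an $\omega$-compatible almost complex structure. Define $X_t$ by $\omega(X_t,\cdot)=\theta_t$. The datum is *regular* if its contractible one-periodic orbits are nondegenerate and $J_t$ is generic.

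We consider only contractible orbits. Each orbit $x$ has an integer cohomological Conley–Zehnder degree $|x|$. Fix a lift $\tilde x$ of each orbit to $\tilde M$.

We count finite-energy solutions of equations
$$\partial_su+J_{s,t}(\partial_tu-X_{s,t})=0,\qquad u\colon\mathbb R\times S^1\to M, \tag{2}$$
associated with forms $\theta_{s,t}=\tau(s)\alpha+dF_{s,t}$. The input $x_+$ is the limit at $+\infty$, and the output $x_-$ is the limit at $-\infty$, possibly rotated in $t$. The lift of $u$ starting at $\tilde x_-$ ends at $g(u)\tilde x_+$ for a unique $g(u)\in\pi$.

The *weight* of $u$ is $T^{\omega(u)}g(u)$, where $\omega(u)=\int u^*\omega$. Weights are locally constant and multiply under gluing. For a compact interval $I$, possibly a point, define the ring
$$\mathcal R_I=\Big\{\sum_i c_iT^{\lambda_i}g_i\ :\ c_i\in\mathbb R,\ \ \lambda_i+\sigma a(g_i)\to+\infty\text{ for every }\sigma\in I\Big\}.$$

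### 4.2. The energy estimate

Call a family of equations (2) *controlled* if its data are uniformly $C^\infty$-bounded and are independent of $s$ outside a bounded number of intervals of bounded total length. Call these intervals *exceptional*. Below, $O(1)$ denotes a bound depending on the family but not on the solution.

Put $E(u)=\iint|\partial_su|^2$ and $\bar h(s)=\int_0^1h(\tilde u(s,t))\,dt$. Equation (2) gives $E(u)=\omega(u)+\iint\theta_{s,t}(\partial_su)$. For a controlled family, integrating the term $dF_{s,t}(\partial_su)$ by parts yields
$$E(u)=\omega(u)+\int\tau(s)\bar h'(s)\,ds+O(1). \tag{3}$$
If $\tau(s)\equiv\sigma$, this says $E(u)=\omega(u)+\sigma a(g(u))+O(1)$. The next lemma allows the slope to vary.

**Lemma 4.1.** *Let $\mathcal D$ be a regular datum of slope $\tau_0$. There exist $\epsilon>0$ and regular data $\mathcal D^\tau$ of slope $\tau\in I=[\tau_0-\epsilon,\tau_0+\epsilon]$, with $\mathcal D^{\tau_0}=\mathcal D$, having the following property.*

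*Consider a controlled family in which $\tau(s)$ takes values in $I$ and has total variation at most $2\epsilon$. Suppose that on each nonexceptional interval the datum is some $\mathcal D^\tau$, rotated in $t$. Then*
$$E(u)\le2\big(\omega(u)+\sigma a(g(u))\big)+O(1)\qquad\text{for all }\sigma\in I. \tag{4}$$

*Proof.* The graphs of the orbits are disjoint circles in $S^1\times M$. By cutting off local primitives of $\alpha$, choose functions $G_t$ such that $\eta_t=\alpha+dG_t$ vanishes on a neighbourhood $\mathcal U$ of these graphs.

By Arzelà–Ascoli there is $\delta>0$ such that every contractible loop $y$ with $\|\dot y-X_t(y)\|_{L^2}<2\delta$ has its graph in $\mathcal U$. Put $\theta^\tau_t=\theta_t+(\tau-\tau_0)\eta_t$, and take $\epsilon$ so small that $\|X^\tau-X\|_{C^0}<\delta$. Then the orbits are unchanged. Choose a generic $J^\tau$ whose norms agree with those of $J$ up to a factor $2$. This defines $\mathcal D^\tau$.

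On a nonexceptional interval with rotation angle $\varrho$, put
$$q(s)=\bar h(s)+\int_0^1G_{t+\varrho}(u(s,t))\,dt,\qquad\text{so that}\qquad q'(s)=\int_0^1\eta_{t+\varrho}(\partial_su)\,dt.$$
Write $\|\cdot\|$ for the $L^2$-norm on the circle. Then $|q'(s)|\le C_1\|\partial_su\|$, and $q'(s)=0$ unless $\|\partial_su\|\ge\delta/2$. Hence
$$|q'(s)|\le C\|\partial_su\|^2,\qquad C=\max(1,2C_1/\delta).$$
The constant $C$ depends neither on $\epsilon$ nor on the family. Also, $q-\bar h$ is uniformly bounded.

On the exceptional intervals we have $|\bar h'|\le O(1)\|\partial_su\|\le\|\partial_su\|^2+O(1)$. Adding the contributions of all intervals gives
$$\operatorname{osc}\bar h\le C\,E(u)+O(1).$$
Integration by parts gives $\big|\int(\tau(s)-\sigma)\bar h'(s)\,ds\big|\le4\epsilon\operatorname{osc}\bar h$. If $\epsilon\le1/(8C)$, then (3) implies
$$E(u)\le\omega(u)+\sigma a(g(u))+\tfrac12E(u)+O(1).$$
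This proves (4). ∎

### 4.3. Decorated cylinders

For $j\ge0$ let
$$P_j=\{p=(s_1,r_1,\dots,s_j,r_j)\ :\ s_1\le\dots\le s_j,\ \ r_i\in S^1\},$$
oriented by $\prod ds_i\wedge dr_i$. Put $s_0=-\infty$, $s_{j+1}=+\infty$ and $\varrho_i=r_{i+1}+\dots+r_j$.

Let $\mathcal D_{s,t}$ be a family of data that is independent of $s$ for $s\le-1$ and for $s\ge1$. Choose data $\mathcal D^p_{s,t}$, with the same slope function $\tau(s)$, satisfying:

* **(P1)** On $[s_i+1,s_{i+1}-1]$ we have $\mathcal D^p_{s,t}=\mathcal D_{s,t+\varrho_i}$.
* **(P2)** If $s_i=s_{i+1}$, the data are those obtained by merging the two points and adding their angles. If $r_i=0$, they are those obtained by deleting the $i$-th point.
* **(P3)** When groups of points move infinitely far apart, or to $\pm\infty$, the data converge to the rotated data chosen for the separate groups, compatibly with gluing. If $\mathcal D_{s,t}$ is independent of $s$, the choice is equivariant under translation.

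To construct such data, take a nondecreasing cutoff $\phi$ from $0$ to $1$, locally constant outside $[-\frac12,\frac12]$, and set
$$F^p_{s,t}=\sum_{i=0}^j\big(\phi(s-s_i)-\phi(s-s_{i+1})\big)F_{s,t+\varrho_i}.$$
Take the same convex combination of the associated metrics and retract it to a compatible almost complex structure. Then perturb $F^p$ and $J^p$ generically, by induction on $j$, preserving (P1)–(P3). For each $j$ the resulting family is controlled.

We use the standard transversality, compactness, gluing and orientation theory for (2); see [FH, FHS, HS, LO1, PSS], and [G, PS] for these parameter spaces. It gives the following for generic choices and under an energy bound.

* Moduli spaces of negative dimension are empty, and those of dimension zero are finite.
* Moduli spaces of dimension one compactify to oriented one-manifolds. Their boundary consists of once-broken solutions and solutions over the boundary of the parameter space.

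Sphere bubbles do not interfere. They have $c_1=0$, so removing them does not change the index. Solutions in an $m$-dimensional space with a simple sphere attached form a space of dimension
$$m+2+(2n-6)+2-2n=m-2.$$
The count is the same if a sphere forms at a marked point carrying a codimension two constraint: the constraint is lost, but the attaching point is fixed.

The required energy bounds come from (3) and (4). They also show that the weighted counts below lie in the stated rings.

### 4.4. Operations

All operations are matrices whose entries are signed, weighted counts of isolated solutions.

**(F1) The differential.** Fix a regular datum of slope $\tau$. Pairs $(p,u)$ with $p\in P_j$, modulo translation, form a space of dimension $|x_-|-|x_+|+2j-1$. Their count is a matrix $d_j$ of degree $1-2j$, and $d_0$ is the Floer–Novikov differential. There are finitely many orbits, so $d_j=0$ for large $j$.

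In a one-dimensional moduli space there are no solutions over a face $s_i=s_{i+1}$. By (P2), such a solution would lie in a space for $P_{j-1}$ of dimension $-1$. The remaining boundary points give
$$D^2=0,\qquad D=\sum_jd_j.$$
The entries of $D$ lie in $\mathcal R_{\{\tau\}}$. For the data of Lemma 4.1 they lie in $\mathcal R_I$.

**(F2) Continuation.** Apply the same construction to an interpolation between regular data $\mathcal D^-$ and $\mathcal D^+$, without dividing by translation. This gives $\kappa=\sum\kappa_j$ with $\deg\kappa_j=-2j$ and $D^-\kappa=\kappa D^+$. We use it in two situations:

* for data of equal slope $\tau$, over $\mathcal R_{\{\tau\}}$;
* for the data $\mathcal D^{\tau_0}$ and $\mathcal D^\tau$ of Lemma 4.1, with monotone $\tau(s)$, over $\mathcal R_I$.

In both, $\kappa_0$ is a homotopy equivalence for $d_0$, with inverse given by the reverse interpolation. In the second situation, the usual homotopies from the compositions to the identity use controlled families whose slope has total variation at most $2\epsilon$. So Lemma 4.1 applies to them too.

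**(F3) Slope zero.** Interpolate from a regular Hamiltonian datum at $s\le-1$ to $(0,J_0)$ at $s\ge1$, where $J_0$ is generic and independent of $t$. Restrict to $s_j\le2$. On the face $s_j=2$, require the data to be those of the first $j-1$ points, rotated by $r_j$. The formula in §4.3 has this property, and we preserve it when perturbing.

Solutions extend over $s=+\infty$. Constrain the value there by a half gradient line of a Morse function, as in [PSS]. The count gives a map $\Phi=\sum\Phi_j$, with $\deg\Phi_j=-2j$, from the Morse cochain complex over $\mathbb R\pi$ to the Floer complex.

The constraint is invariant under rotation. Hence a solution over $s_j=2$ in a one-dimensional space would be a rotation of a solution in a space of dimension $-1$, and there are none. Therefore
$$D\Phi=\Phi\,d_{\mathrm{Morse}}.$$
The leading term $\Phi_0$ is the PSS map. All configurations in the usual proof that it is a homotopy equivalence lift to $\tilde M$. So it is a homotopy equivalence over $\mathcal R_{\{0\}}$; compare [OP].

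**(F4) The Cartan relation.** Let $'$ be the derivation $T^\lambda g\mapsto\lambda T^\lambda g$. For a regular datum of slope $\tau$, there is a matrix $\iota$ over $\mathcal R_{\{\tau\}}$ with
$$D'=D\iota-\iota D. \tag{5}$$
This is the relation underlying Seidel's connection [S2]. We give the construction, following [PS].

Represent the Poincaré dual of $[\omega]$ by a real linear combination $\Omega$ of cooriented codimension two submanifolds. Choose them disjoint from the orbits and transverse to the countably many evaluation maps below. Count solutions $(p,u)$, with $p\in P_j$ and without dividing by translation, that send a marked point to $\Omega$. There are two types.

* Type $A_i$, for $0\le i\le j$. Here $s_i\le0\le s_{i+1}$, and the marked point is $(0,-\varrho_i)$.
* Type $B_i$, for $1\le i\le j$. Here $s_i=0$, the angle $r_i$ is taken in $[0,1]$, and there is an extra parameter $r\in[0,r_i]$. The marked point is $(0,-\varrho_i-r)$.

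Both types have dimension $|x_-|-|x_+|+2j-2$. Let $\iota^\Omega$ be the total count of isolated solutions over all $j$. Apart from breaking, the one-dimensional spaces have the following boundary faces.

1. The face $r=0$ of $B_i$ equals the face $s_i=0$ of $A_i$. The face $r=r_i$ of $B_i$ equals the face $s_i=0$ of $A_{i-1}$. When parametrized by $r_i$, these two sides of the triangle $0\le r\le r_i\le1$ have opposite boundary orientations, as do the two sides of the wall $s_i=0$. We orient $B_i$ so that both pairs cancel.

2. The faces $s_l=s_{l+1}$ are empty. A solution there would be a translate of an isolated solution counted by $d_{j-1}$. It would meet $\Omega$ along one of finitely many prescribed lines or circles in the cylinder, which does not happen for generic $\Omega$.

3. On the face $r_i=1$ of $B_i$, the $i$-th point is deleted by (P2), and the marked point ranges over all of $\{0\}\times S^1$. As $i$ varies, these faces make up $P_{j-1}\times S^1$. Their orientation signs do not depend on $i$ or $j$, because each block $(s_l,r_l)$ is two-dimensional. So they count the solutions defining $d_{j-1}$, each multiplied by its intersection number $u\cdot\Omega$.

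After fixing the overall sign of $\iota^\Omega$, we get $D\iota^\Omega-\iota^\Omega D=D^\Omega$. Here $D^\Omega$ is $D$ with each term multiplied by $u\cdot\Omega$.

Choose a capping disc $w_x$ for each orbit, and let $c$ be the diagonal matrix with entries $c(x)=\omega(w_x)-w_x\cdot\Omega$. Then $\omega(u)-u\cdot\Omega=c(x_+)-c(x_-)$. Hence $\iota=\iota^\Omega+c$ satisfies (5).

## 5. Proof of Theorem 2.1

Let $V$ be a bounded complex of $k\pi$-modules. Suppose that the matrix $D$ of a datum $\mathcal D$ has entries in $\mathcal R_I$, and let $\sigma\in I$. Let $T^\lambda g$ act on $V((T))$ as $T^{\lambda+\sigma a(g)}g$. Then
$$C_\sigma(\mathcal D;V)=\bigoplus_x x\otimes V((T))$$
is a mixed complex, with $d=d_0+(-1)^{|x|}d_V$ and higher terms $d_1,d_2,\dots$. This construction is additive and functorial in $V$, and it commutes with shifts and cones.

For $\mathcal D$ of slope $\tau$ and $V$ finite, put $\hat b_\tau(V)=\dim_K\hat H(C_\tau(\mathcal D;V))$. By (F2) and (S1), this does not depend on $\mathcal D$ or on the other choices.

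**Step 1: reduction to a matrix.** Let $\mathcal O_I$ be the commutative ring of series $\sum c_iT^{\lambda_i}Z^{\mu_i}$, with $c_i\in k$ and $\mu_i\in A$, such that $\lambda_i+\sigma\mu_i\to+\infty$ for all $\sigma\in I$.

For finite $V$, choose a $k$-linear contraction of $V$ onto its cohomology, with inclusion $\mathsf i$, projection $\mathsf p$ and homotopy $\mathsf h$. Let $T^\lambda g$ act as $T^\lambda Z^{a(g)}g$, and form the differential given by the homological perturbation lemma:
$$\mathsf M=\sum_{l\ge0}\pm\,\mathsf pD(\mathsf hD)^l\mathsf i .$$
The sum is finite, because $\mathsf h$ lowers the degree in $V$ and $D$ preserves it. Thus $\mathsf M$ is a square matrix over $\mathcal O_I$, of some finite size $N$.

By the perturbation lemma, $\hat H(C_\sigma(\mathcal D;V))$ is the cohomology of $\mathsf M$ after the substitution $Z^\mu\mapsto T^{\sigma\mu}$. For $V\otimes L_a$ the substitution is $Z^\mu\mapsto T^{\sigma\mu}z(\mu)$.

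The second substitution is injective on $\mathcal O_I$, since the elements $z(\mu)$ are linearly independent over $k$. It therefore preserves rank, defined by minors. The first substitution cannot increase rank. So for every $\sigma\in I$,
$$\dim\hat H(C_\sigma(\mathcal D;V))\ \ge\ N-2\operatorname{rank}\mathsf M\ =\ \dim\hat H(C_\sigma(\mathcal D;V\otimes L_a)). \tag{6}$$

**Step 2: varying the slope.** Take the data of Lemma 4.1 and $\tau\in I$. By (F2) and (S1),
$$\hat b_\tau(V\otimes L_a)=\dim\hat H(C_\tau(\mathcal D^{\tau_0};V\otimes L_a)).$$
By (6), the right side does not depend on $\tau\in I$. Hence $\hat b_\tau(V\otimes L_a)$ is locally constant in $\tau$, and so constant. At $\tau=0$ it equals $b(V\otimes L_a)$, by (F3) and (S1). Together with (6), this gives
$$\hat b_1(V)\ \ge\ \hat b_1(V\otimes L_a)=b(V\otimes L_a). \tag{7}$$

**Step 3: using the loop.** Let $\psi_t$ be a loop with flux $a$, generated by closed forms $\nu_t$. We may assume that $[\nu_t]=a$ for all $t$. To arrange this, compose $\psi_t$ with the time-one map of the vector field $\omega$-dual to the harmonic representative of $ta-\int_0^t[\nu_s]\,ds$. These time-one maps form a contractible loop.

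Let $\mathcal D^0=(dF^0,J^0_t)$ be a regular datum, where $F^0$ is a Morse function so small that all its one-periodic orbits are constant. Define a datum of slope one by
$$\mathcal D^1=\big(\nu_t+d(F^0\circ\psi_t^{-1}),\ \psi_{t*}J^0_t\big).$$
Its one-periodic orbits are the loops $\psi_t(x)$, where $x$ is a critical point of $F^0$.

If $e(a)\ne1$, none of these is contractible. Then $\hat b_1=0$, and (7) proves part (a).

Suppose $e(a)=1$. Then $\psi_t$ lifts to a loop on $\tilde M$ commuting with the deck transformations; use it to choose the lifts of the orbits. As in [S1], the map $u(s,t)\mapsto\psi_t(u(s,t))$ identifies the ordinary Floer trajectories of $\mathcal D^0$ and $\mathcal D^1$. It preserves regularity, orientations, $E(u)$ and $g(u)$, and it shifts all degrees by the same even integer.

For an ordinary trajectory of a datum of slope $\tau$,
$$E(u)=\omega(u)+\tau a(g(u))+\ell(x_+)-\ell(x_-),\qquad \ell(x)=\int_0^1\big(\tau h(\tilde x)+F_t(x)\big)\,dt.$$
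After rescaling the generators by powers of $T$, the operator $d_0$ therefore acts as $\sum\pm T^{E(u)}g(u)$ on both $C_0(\mathcal D^0;V)$ and $C_1(\mathcal D^1;V)$. So these two complexes are naturally isomorphic with respect to $d$, up to the degree shift. We make no comparison between their higher operators $d_j$.

Define $C(V)$ to be $C_1(\mathcal D^1;V)$ with the shift removed. Property (1) follows from this isomorphism and the PSS equivalence $\Phi_0$. Property (2) is (7).

**Step 4: equality for the trivial module.** For $V=k$, the matrix $\mathsf M$ is just $D$ with $g$ replaced by $Z^{a(g)}$. Consider the ring homomorphism
$$\mathcal O_{\{1\}}\to K[[v]],\qquad T^\lambda Z^\mu\mapsto T^{\lambda+\mu}\exp(v\mu).$$
It is injective, since distinct exponentials are linearly independent. Regard $\mathsf M$ and $\iota$ as matrices over $K[[v]]$. By (6) and (7),
$$b(L_a)=N-2\operatorname{rank}\mathsf M,\qquad \hat b(k)=N-2\operatorname{rank}(\mathsf M|_{v=0}).$$
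It therefore suffices to show that $Q=\operatorname{coker}\mathsf M$ is a torsion-free $K[[v]]$-module.

The derivation $T\partial_T-\partial_v$ multiplies $T^{\lambda+\mu}\exp(v\mu)$ by $\lambda$, so it extends $'$. By (5), the operator
$$\nabla=T\partial_T-\partial_v+\iota$$
commutes with $\mathsf M$. It descends to $Q$, where it satisfies
$$\nabla(v^my)=v^m\nabla y-mv^{m-1}y.$$
This identity shows that $\nabla$ preserves the torsion submodule.

Suppose that the torsion submodule is nonzero, and let $m\geq1$ be minimal such that $v^m$ annihilates it. For every torsion element $y$ the identity gives $mv^{m-1}y=0$. In characteristic zero this contradicts minimality. Hence $Q$ is torsion-free, which proves property (3). ∎

## 6. Proofs of the corollaries

### Proof of Corollary C

By Shapiro's lemma, (N) passes from a finite-index subgroup to the whole group. So it suffices to verify (N) for each listed group $G$.

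If $G$ has deficiency at least two, it has a presentation complex of negative Euler characteristic. Hence $H^1(G;\xi)\neq0$ for every rank one representation $\xi$. For a product of two such groups, the Künneth formula gives $H^2(G;\xi)\neq0$.

For a finite aspherical $2$-complex, $\dim H^2(G;L_a)-\dim H^1(G;L_a)$ equals the Euler characteristic, which is nonzero.

Finally, let $G$ be residually finite, and suppose that (N) fails for $a$. Then $H^1(G';L_a)=0$ for every finite-index normal subgroup $G'$. So the complex characters of $a(G')\cong\mathbb Z^r$ with nonzero $H^1$ lie in a proper algebraic subset. Only $O(m^{r-1})$ of them have order dividing $m$.

The subgroup $G'\cap a^{-1}(m\,a(G'))$ is normal in $G$ and has index $m^r$ in $G'$. By the preceding count, its first Betti number is $O(m^{r-1})$. We can therefore choose inductively a nested chain of finite-index normal subgroups $G_i$, with trivial intersection, such that $b_1(G_i)/[G:G_i]\to0$. For finitely presented $G$, Lück's approximation theorem [Lü] identifies this limit with the first $L^2$-Betti number. This contradicts its positivity.

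Thus $\Gamma=0$, so $\mathrm{Symp}_0/\mathrm{Ham}\cong H^1(M;\mathbb R)$ is torsion-free. The Hamiltonian group of a closed Calabi–Yau manifold is torsion-free by Atallah–Shelukhin [AS]. Hence so is $\mathrm{Symp}_0(M,\omega)$. ∎

### Proof of Corollary D

Suppose that $Y$ does not fiber. Friedl and Vidussi [FV] proved that a nonfibered integral class has vanishing twisted Alexander polynomial for the regular representation $\rho$ of some finite quotient. This means $H^1(\pi_1Y;\rho\otimes L_a)\neq0$. Since $b_1(Y)=1$, every $a$ is a real multiple of an integral class. So (N) holds, and Theorem B applies.

Suppose that $Y$ fibers. Its fiber $\Sigma$ has positive genus, and we may take the monodromy to preserve an area form.

Kotschick [K] constructed a closed symplectic six-manifold $M_0$ with a free symplectic circle action whose orbits are contractible; see also [T, §3]. It is a circle bundle over a mapping torus of K3, so $\pi_1(M_0)=\mathbb Z$. Its universal cover retracts to a level set of the moment map, whose reduced space is a K3 surface. Hence $M_0$ is Calabi–Yau.

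Put $M=(\tilde M_0\times\Sigma)/\mathbb Z$, where $\mathbb Z$ acts by deck transformations and by the monodromy. Then $M$ is closed and Calabi–Yau, and $\pi_1(M)=\pi_1(\Sigma)\rtimes\mathbb Z=\pi_1(Y)$.

The circle action lifts to $\tilde M_0$ and descends to a free symplectic action on $M$ with contractible orbits. Its flux is nonzero, because a Hamiltonian circle action on a closed manifold has fixed points. So $e$ is not injective. ∎
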